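# A short self-contained proof of the classification of bispectral operators of prime order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horozov classified the bispectral differential operators of prime order. His proof depends on Wilson's classification in rank one, the Horozov–Milanov classification of Fuchsian bispectral operators, a normal form lemma of Dixmier, and a calculus of series in the inverse of an Airy operator. We prove the whole theorem without any of these. The Airy case follows by inspecting two iterated commutators. In every other case the Darboux transformation is read off from the generator of a left ideal of $\mathbb C(x)[\partial]$.

## 1. The theorem

Write $\partial=d/dx$, $D=x\partial$ and $\mathcal D=\mathbb C(x)[\partial]$. Consider an operator

$$L=\partial^p+V_{p-2}(x)\partial^{p-2}+\dots+V_0(x) \tag{1}$$

with coefficients holomorphic in a disc. It is *bispectral* if there are a nonzero holomorphic function $\psi(x,z)$, a differential operator $\Lambda$ in $z$, and nonconstant holomorphic functions $\lambda(z)$, $\theta(x)$ such that

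$$L\psi=\lambda(z)\psi,\qquad \Lambda\psi=\theta(x)\psi .$$

We call $L$ a *Darboux transform* of $L_0$ if

$$LP=PL_0,\qquad h(L_0)=QP,\qquad h(L)=PQ \tag{2}$$

for a monic polynomial $h$ and operators $P,Q\in\mathcal D$, where

$$P=x^{-\ell}\Big(D^\ell+\sum_{k<\ell}u_k(x^r)D^k\Big),\qquad u_k\ \text{rational}. \tag{3}$$

Condition (3) says exactly that $P$ is monic in $\partial$ and is multiplied by a constant (necessarily $e^{-2\pi i\ell/r}$) under $x\mapsto e^{2\pi i/r}x$. For a *polynomial* transform of a constant coefficient operator one takes $r=1$. For a *monomial* transform of a Bessel operator of order $p$ one takes $r=p$ and $h(t)=t^\kappa$. These are the conventions of [BHY1, HM]. Section 7 shows that the theorem also holds if one means a finite chain of exchanges of factors.

**Theorem** (Horozov [H]). *Let $p$ be prime. For an operator (1) the following are equivalent.*

**(a)** *$L$ is bispectral.*

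**(b)** *$(\operatorname{ad}L)^m\theta=0$ for some $m$ and some nonconstant function $\theta(x)$.*

**(c)** *$L$ is one of the following:*

1. *an Airy operator $\partial^p+\sum_{j=1}^{p-2}c_j\partial^j-x$;*
2. *a Bessel operator $x^{-p}(D-\beta_1)\cdots(D-\beta_p)$;*
3. *a constant coefficient operator $\partial^p+\sum_{j=1}^{p-2}c_j\partial^j$;*
4. *a monomial Darboux transform of a Bessel operator with $\beta_i-\beta_j\in p\mathbb Z$ for some $i\ne j$;*
5. *a polynomial Darboux transform of a constant coefficient operator.*

As usual, the list is understood up to an affine change of $x$ and a change $L\mapsto\alpha L+\gamma$ that together preserve the form (1). These changes do not affect (a) or (b).

### Previous proofs

The case $p=2$ is due to Duistermaat and Grünbaum [DG]. For general $p$, the only proof I know is the one in [H]. It has four parts.

- Unbounded coefficients are treated by a variant of a lemma of Dixmier [Di], followed by a recursion for a wave operator expanded in negative powers of an Airy operator.
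- Rank one is quoted from Wilson [W], whose proof uses spectral curves and the Grassmannian.
- Rank $p$ with bounded coefficients is reduced to the main theorem of Horozov and Milanov [HM]. Their proof uses a second Dixmier-type analysis to show that $\infty$ is a regular singular point, and then a descent by successive Darboux transformations.
- The converse is quoted from [BHY1].

### What is new

The statement is Horozov's; the contribution here is the proof. None of the results just listed is used. Three short arguments replace the first three parts.

- **Airy case (§3).** One trajectory of a Hamiltonian flow determines the symbol of $L$. A weight count then shows that some $(\operatorname{ad}L)^k\theta$ is a first order operator whose commutator with $L$ is constant.
- **Rank one (§4).** The Darboux transformation comes from a principal left ideal (Lemma 2). No algebraic geometry is needed.
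- **Bessel case (§5).** We prove cyclic symmetry first, which makes regularity at $\infty$ automatic. One division with remainder then lets us apply Lemma 2 again. The same division gives the condition $\beta_i-\beta_j\in p\mathbb Z$.

Several short known arguments are retained, and all are proved below. The implication (a)⇒(b) is from [DG], and Lemma 1 is from [W]; for its remark on top coefficients see also [BW, §3]. Weighted symbols come from [Di]. The coefficient comparison in §5, Step 1 is from [H]. The operator $EL^n$, the cyclic symmetry and the role of the indicial roots appear in [HM]. The identity behind the converse is from [BHY2]; see also [KR].

Beyond this we use only textbook facts: the arithmetic of pseudodifferential operators, division with remainder in $\mathcal D$, Ore fractions, local existence for differential equations, and Liouville's theorem.

## 2. Preliminaries

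**Proof of (a)⇒(b).** If $T\psi=T'\psi$, with $T$ an operator in $x$ and $T'$ an operator in $z$, then $[L,T]\psi=[T',\lambda]\psi$. Commutation with $\lambda$ lowers the order. Starting from $\theta\psi=\Lambda\psi$, we find that $(\operatorname{ad}L)^m\theta$ annihilates $\psi$ when $m>\operatorname{ord}\Lambda$. The functions $\psi(\cdot,z)$ include eigenfunctions of $L$ for infinitely many eigenvalues. So this operator has an infinite-dimensional kernel and is zero. ∎

Through §5 we assume (b), and we put

$$\theta_k=(\operatorname{ad}L)^k\theta .$$

Let $\Psi=\mathbb C(x)((\partial^{-1}))$ be the skew field of pseudodifferential operators with rational coefficients. The *top coefficient* of an operator is the coefficient of its highest power of $\partial$.

**Lemma 1.** *Let $f$ be any monic polynomial of degree $p$ with no term of degree $p-1$. There is an operator $K=1+\sum_{j\ge1}a_j\partial^{-j}\in\Psi$ with $L=Kf(\partial)K^{-1}$. In particular $L\in\mathcal D$. All coefficients of $\Theta=K^{-1}\theta K$ are polynomials. So are $\theta$ and the top coefficient of every nonzero $\theta_k$.*

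*Proof.* The equation for $K$ is

$$[f(\partial),K]=(f(\partial)-L)K. \tag{4}$$

Its coefficient of $\partial^{p-1-j}$ expresses $pa_j'$ through $a_0=1,a_1,\dots,a_{j-1}$. So there is a solution with holomorphic coefficients.

The derivations $\operatorname{ad}f(\partial)$ and $\operatorname{ad}\partial$ commute. They have the same kernel, the constant coefficient operators, as one sees from the highest nonconstant coefficient. By induction their $m$-th powers have the same kernel. Thus (b) gives $(\operatorname{ad}\partial)^m\Theta=0$, so $\Theta$ has polynomial coefficients. The same is then true of $K^{-1}\theta_kK=(\operatorname{ad}f(\partial))^k\Theta$, which has the same top coefficient as $\theta_k$.

Finally, $\Theta=\theta+(\text{order}\le-2)$. The coefficient of $\partial^{-j-1}$ in $\theta K=K\Theta$ therefore expresses $j\theta'a_j$ as a combination of $a_0,\dots,a_{j-1}$ with polynomial coefficients. Since $\theta'\ne0$, every $a_j$ is rational. ∎

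We take $\theta$ monic, of degree $d\ge1$.

**Lemma 2.** *Let $I\subset\Psi$ be a left $\mathcal D$-module with $1\in I$ and $Ih(L)\subset\mathcal D$, where $h$ is a monic polynomial. Then $I=\mathcal DP^{-1}$ for a unique monic $P\in\mathcal D$, and $h(L)=PQ$ with $Q\in\mathcal D$. If $IT\subset I$, then $P^{-1}TP\in\mathcal D$.*

*Proof.* The left ideal $Ih(L)$ is principal, say $\mathcal DQ$. It contains $h(L)$, so $h(L)=PQ$ and $I=\mathcal DP^{-1}$. The generator $Q$ is unique up to a left factor in $\mathbb C(x)^\times$, and exactly one choice makes $P$ monic. If $IT\subset I$, then $P^{-1}T\in\mathcal DP^{-1}$. ∎

In particular, if $IL\subset I$, then $L_0=P^{-1}LP$ is a differential operator satisfying (2).

We will also use the following fact. If $G\in\Psi$ has top coefficient $1$, then

$$G\partial G^{-1}=\partial-[\partial,G]G^{-1}=\partial+(\text{negative order}). \tag{5}$$

## 3. Unbounded coefficients: the Airy case

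Suppose some $V_j$ is unbounded at $\infty$. Then

$$s=\max_j\frac{\deg V_j}{p-j}>0 .$$

Expand coefficients at $\infty$ and give $x^i\partial^j$ the weight $i+sj$. Replacing $\partial$ by a commuting variable $\xi$ in the highest weight part of $L$ gives a polynomial $F(x,\xi)$ of weight $ps$. It is monic of degree $p$ in $\xi$, has no $\xi^{p-1}$ term, and differs from $\xi^p$.

Put $\delta=F_\xi\,\partial_x-F_x\,\partial_\xi$. In the Leibniz formula

$$x^i\partial^j\cdot x^k\partial^l=x^{i+k}\partial^{j+l}+jk\,x^{i+k-1}\partial^{j+l-1}+\cdots$$

the weight drops by $1+s$ from each term to the next. Hence, by induction on $k$,

$$\theta_k\text{ has weight at most }d+k(ps-1-s),\text{ and its part of that weight is }\delta^k(x^d). \tag{6}$$

In particular $\delta^m(x^d)=0$.

**Step 1: $F=\xi^p-cx$ with $c\neq0$.** Solve

$$\dot x=F_\xi,\qquad \dot\xi=-F_x,\qquad x(0)=0,\quad \xi(0)=1 .$$

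Along the solution $F=1$, and $\dot x(0)=p\ne0$. Since $\delta^m(x^d)=0$, the function $x(t)^d$ is a polynomial in $t$. The equation $F=1$ is monic in $\xi$, so both $|x|$ and $|\xi|$ are bounded by a polynomial in $|t|$. The solution therefore cannot blow up on a finite disc, and is entire. By Liouville's theorem, $x(t)$ and $\xi(t)$ are polynomials.

Write $s=\mu/\nu$ in lowest terms and factor

$$F=\xi^{e}\prod_{i=1}^k(\xi^\nu-c_ix^\mu),\qquad c_i\ne0,\quad k\ge1 .$$

Along the solution, each factor is a polynomial in $t$ dividing $1$. So it is identically equal to its initial value $1$. Since $x(t)\not\equiv0$, this forces $e=0$ and all $c_i$ equal. Thus $F=(\xi^\nu-cx^\mu)^k$ with $\nu k=p$.

The absence of a $\xi^{p-1}$ term excludes $\nu=1$. As $p$ is prime, $F=\xi^p-cx^\mu$. Now $\dot x=p\xi^{p-1}$ gives $\deg_t x>\deg_t\xi$, and $\dot\xi=c\mu x^{\mu-1}$ gives $\deg_t\xi>(\mu-1)\deg_t x$. Hence $\mu=1$.

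**Step 2: $L$ is an Airy operator.** Now $s=1/p$, so $\theta_k$ has weight at most $d-k/p$. From $\delta F=0$, $\delta\xi=c$ and $x=(\xi^p-F)/c$ we get $\delta^{pd}(x^d)\neq0$. Thus $\theta_{pd}\ne0$ by (6).

The operators $\theta_{pd}$ and $\theta_{pd-1}$ have weights at most $0$ and $1/p$. Their top coefficients are polynomials, by Lemma 1. Therefore $\theta_{pd}$ is a nonzero constant, and $\theta_{pd-1}=\alpha\partial+v(x)$ with $\alpha\in\mathbb C$. In the identity

$$[L,\alpha\partial+v]=\theta_{pd},$$

the coefficient of $\partial^{p-1}$ gives $v'=0$. What remains is $-\alpha\sum_jV_j'\partial^j=\theta_{pd}$. So $V_1,\dots,V_{p-2}$ are constant and $V_0$ is a polynomial of degree one. After an affine change, $L$ is in family 1.

## 4. Bounded coefficients: a dichotomy

Now suppose every $V_j$ is bounded at $\infty$. The derivative of a rational function bounded at $\infty$ vanishes there. So evaluation of coefficients at $\infty$, written $T\mapsto T_\infty$, is a ring homomorphism on the operators in $\Psi$ with bounded coefficients.

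Apply Lemma 1 with $f(\partial)=L_\infty$, after subtracting a constant from $L$ so that $f(0)=0$. If $a_1,\dots,a_{j-1}$ are bounded at $\infty$, then (4) shows that $a_j'$ vanishes there. Since $a_j$ is rational, it is bounded too. Replacing $K$ by $KK_\infty^{-1}$, we may assume

$$a_j=O(1/x)\qquad\text{for all } j\ge1. \tag{7}$$

Put

$$Z=K\partial K^{-1},\qquad E=KDK^{-1},\qquad A=\{g\in\mathbb C((z^{-1})) : g(Z)\in\mathcal D\}.$$

Evaluation at $\infty$ sends $g(Z)$ to $g(\partial)$. Hence $A$ is a ring with $\mathbb C[f]\subset A\subset\mathbb C[z]$.

The fractions $g/h(f)$, with $g\in A$ and $h$ a nonzero polynomial, form a ring between $\mathbb C(f)$ and $\mathbb C(z)$. This field extension has prime degree $p$, so that ring is one of the two fields.

**If it is $\mathbb C(z)$**, choose a monic $h$ with $z^jh(f)\in A$ for $0\le j<p$. These powers of $z$ generate $\mathbb C[z]$ over $\mathbb C[f]$, so $Z^jh(L)\in\mathcal D$ for all $j\ge0$. Apply Lemma 2 to

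$$I=\sum_{j\ge0}\mathcal DZ^j .$$

Then $P^{-1}ZP$ is a differential operator, and by (5) it equals $\partial$. So $L_0=P^{-1}LP=f(\partial)$, and $L$ is in family 3 or 5.

**If it is $\mathbb C(f)$**, then $A\subset\mathbb C(f)\cap\mathbb C[z]=\mathbb C[f]$. This is the remaining case.

## 5. The case $A=\mathbb C[f]$: Bessel operators

We will show that a single power of $L$ makes every $E^j$ differential, and then apply Lemma 2. The construction is analogous to saturating a lattice in a regular singular connection.

### Step 1: $f=z^p$, and $EL^n\in\mathcal D$ for some $n$

Translate $x$ so that $\theta=x^d+O(x^{d-2})$. By (7), all coefficients of $\Theta-\theta=K^{-1}[\theta,K]$ are $O(x^{d-2})$. So the coefficients of $\Theta-x^d$ are polynomials of degree at most $d-2$. Since $\operatorname{ad}f(\partial)$ lowers the degree in $x$,

$$K^{-1}\theta_kK=(\operatorname{ad}f(\partial))^k(x^d)\qquad\text{for }k\ge d-1. \tag{8}$$

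For $k=d$ this reads $\theta_d=d!\,f'(Z)^d$. Hence $(f')^d\in A=\mathbb C[f]$, that is,

$$(f'/p)^d=f^e+(\text{lower powers of }f),\qquad pe=d(p-1).$$

Suppose $f=z^p+cz^k+(\text{lower terms})$ with $c\ne0$ and $1\le k\le p-2$. Comparing coefficients of $z^{pe-p+k}$ gives $dk/p=e$, so $k=p-1$, a contradiction. Therefore $f=z^p$, and

$$L=Z^p,\qquad LE=(E+p)L. \tag{9}$$

Now take $k=d-1$ in (8), and put $n=e-1\ge0$. The right side is a combination of monomials $x^i\partial^j$ with $0\le i\le1$ and $j-i=p(d-1)-d=pn$. Hence

$$\theta_{d-1}=(\alpha E+\gamma)L^n$$

with constants $\alpha,\gamma$. Here $\alpha\neq0$, because $\theta_d\ne0$. By (9),

$$E^jL^{nj}=(EL^n)\,\big((E-pn)L^n\big)\cdots\big((E-(j-1)pn)L^n\big)\in\mathcal D, \tag{10}$$

since each of the $j$ factors is a linear combination of $\theta_{d-1}$ and $L^n$.

### Step 2: cyclic symmetry

Let $\omega=e^{2\pi i/p}$, and let $\tau$ be the automorphism $x\mapsto\omega x$, $\partial\mapsto\omega^{-1}\partial$ of $\Psi$. We show that $\tau$ fixes $\theta$ and $K$, and hence $L$ and $E$.

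Since $x^j=D(D-1)\cdots(D-j+1)\partial^{-j}$, we can write

$$\Theta=\sum_{j=0}^dD^jg_j(\partial),\qquad\text{that is,}\qquad \theta=\sum_{j=0}^dE^jg_j(Z),$$

with $g_j\in\mathbb C((z^{-1}))$. We claim that every $g_j$ lies in $\mathbb C[z^p,z^{-p}]$.

The space $\mathcal M=\bigcup_k\mathcal DL^{-k}$ is stable under $\operatorname{ad}L$. It contains $\theta$ and, by (10), every $E^iL^k$ with $i\ge0$ and $k\in\mathbb Z$. If the claim holds for all indices above $j$, then $\sum_{i\le j}E^ig_i(Z)\in\mathcal M$. Applying $(\operatorname{ad}L)^j$ and using (9) gives $j!\,p^jL^jg_j(Z)\in\mathcal M$. So $z^{pk}g_j\in A=\mathbb C[z^p]$ for some $k$. The claim follows by descending induction.

Thus $\tau$ fixes $\Theta$, and so it fixes its term $\theta$ of order zero. From $\theta K=K\Theta$ we see that $\tau(K)K^{-1}$ commutes with $\theta$. But if $u\ne0$ and $j\ge1$, then

$$[1+u\partial^{-j}+\cdots,\ \theta]=-ju\theta'\partial^{-j-1}+\cdots\ne0 .$$

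Therefore $\tau(K)=K$.

### Step 3: a uniform denominator

From now on give $x^i\partial^j$ the weight $i-j$. Expanded at $\infty$, a nonzero $T\in\mathcal D$ has a *leading part* $x^w\rho(D)$. Here $w$ is the weight of $T$, and $\rho$ is a nonzero polynomial of degree at most $\operatorname{ord}T$. Since $\rho(D)x^w=x^w\rho(D+w)$, leading parts multiply and weights add. All weights occurring in a $\tau$-invariant operator are multiples of $p$.

Because $L_\infty=\partial^p$, every monomial of $L$ has negative weight. By Step 2, every such weight is at most $-p$. So the leading part of $L$ is

$$x^{-p}q(D),\qquad q\text{ monic of degree }p .$$

It follows that $\theta_{d-1}$ has weight at most $d-p(d-1)=-pn$. By (10), $E^jL^{nj}$ has weight at most $-pnj$. Since weights add, for every $k\geq0$ we obtain:

$$\text{if }E^jL^k\in\mathcal D,\text{ then its weight is at most }-pk. \tag{11}$$

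Let $\kappa\ge0$ be the largest integer such that $q(t)$ and $q(t-p\kappa)$ have a common root.

**Claim.** *$E^jL^\kappa\in\mathcal D$ for all $j\ge0$.*

*Proof.* We use induction on $j$, the case $j=0$ being trivial. By (10), it is enough to show that if $T=E^jL^k\in\mathcal D$ with $k>\kappa$, then $T\in\mathcal DL$.

Divide with remainder:

$$T=UL+R,\qquad \operatorname{ord}R<p .$$

By uniqueness, $R$ is $\tau$-invariant. The division does not raise weights, because $L$ and $\partial^p$ have the same weight. Suppose $R\ne0$. By (11), its leading part is $x^{-pl}\rho(D)$ with an integer $l\ge k$ and $\deg\rho<p$.

The induction hypothesis gives $(E+p)^jL^k\in\mathcal D$. So $LT=(E+p)^jL^k\cdot L$ lies in $\mathcal DL$, and hence so does $LR$. Taking leading parts, we find that

$$q(t)\quad\text{divides}\quad q(t-pl)\,\rho(t).$$

As $\deg\rho<\deg q$, the polynomials $q(t)$ and $q(t-pl)$ have a common root. This contradicts $l>\kappa$. ∎

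### Step 4: conclusion

Apply Lemma 2 to

$$I=\sum_{j\ge0}\mathcal DE^j,\qquad h(t)=t^\kappa .$$

Since $\tau(I)=I$, the uniqueness of $P$ shows that $\tau(P)$ is a constant multiple of $P$. This is (3) with $r=p$.

Clearly $IE\subset I$. Also $IL\subset I$, because $E^jL=L(E-p)^j$. So $P^{-1}EP$ and $L_0=P^{-1}LP$ are differential operators. The first has top term $x\partial$, so it equals $D+v(x)$. By (5), the second has the form $\partial^p+\sum_{j\le p-2}W_j\partial^j$. Relation (9) becomes

$$[L_0,D+v]=pL_0 .$$

The coefficient of $\partial^{p-1}$ gives $v'=0$. The other coefficients then give $xW_j'=(j-p)W_j$, so $W_j$ is a constant multiple of $x^{j-p}$. Thus $L_0=x^{-p}q_0(D)$ is a Bessel operator, and $L$ is a monomial Darboux transform of it.

If $\kappa=0$, then $P=1$ and $L$ is in family 2.

If $\kappa>0$, then two roots of $q$ are congruent modulo $p\mathbb Z$. Let $x^w\pi(D)$ be the leading part of $P$. Leading parts in $LP=PL_0$ give

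$$q(t+w)\,\pi(t)=\pi(t-p)\,q_0(t).$$

So $q(t+w)$ and $q_0(t)$ have the same multiset of roots in $\mathbb C/p\mathbb Z$. Hence two of the roots $\beta_i$ of $q_0$ are congruent, and $L$ is in family 4.

This completes the proof of (b)⇒(c). ∎

## 6. The converse

If $L$ is an Airy operator, take $\varphi\ne0$ with $L\varphi=0$. Then $\psi=\varphi(x+z)$ satisfies $L\psi=z\psi$ and $L_z\psi=x\psi$. Here and below, the subscript $z$ means that the operator is written in the variable $z$.

Families 2–5 are covered by the next proposition. For constant coefficients take $r=1$ and $B=\partial$. For families 2 and 3 take $P=Q=1$.

**Proposition.** *Let $B=x^{-r}q(D)$, with $q$ monic of degree $r\ge1$. Suppose that $L,P,Q\in\mathcal D$, that $P$ has the form (3), and that*

$$LP=P\phi(B),\qquad QP=g(B),$$

*where $\phi$ is a nonconstant polynomial and $g$ is a nonzero polynomial. Then $L$ is bispectral.*

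*Proof.* Take a nonzero local solution of $B\varphi=\varphi$ and put $\psi_0=\varphi(xz)$. Then

$$B\psi_0=z^r\psi_0,\qquad x^r\psi_0=B_z\psi_0,\qquad D\psi_0=D_z\psi_0 .$$

The Ore domain $\mathcal U=\mathbb C[x^r][D]$ has the single defining relation $[D,x^r]=rx^r$, and $[B_z,D_z]=rB_z$. So there is an anti-homomorphism $b$ on $\mathcal U$ with

$$b\big(x^{rk}\rho(D)\big)=\rho(D_z)B_z^k ,$$

and $T\psi_0=b(T)\psi_0$ for all $T\in\mathcal U$. The map $b$ is injective, because different $k$ give different weights. Hence it extends to the skew field of fractions of $\mathcal U$, where

$$b(B)=q(D_z)B_z^{-1}=z^r .$$

By (3), $x^\ell P\in\mathbb C(x^r)[D]$. The same holds for $Qx^{-\ell}$, which is the quotient of $g(B)$ by $x^\ell P$. Choose nonconstant $u,v\in\mathbb C[x^r]$ such that

$$\hat P=ux^\ell P\in\mathcal U,\qquad \hat Q=Qx^{-\ell}v\in\mathcal U,$$

and put $\theta=uv$. Then $g(B)=\hat Q\theta^{-1}\hat P$, or equivalently $\theta=\hat Pg(B)^{-1}\hat Q$. Applying $b$ gives

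$$b(\theta)=b(\hat Q)\,g(z^r)^{-1}\,b(\hat P).$$

Define

$$\psi=P\psi_0=(ux^\ell)^{-1}b(\hat P)\psi_0,\qquad \Lambda=b(\hat P)\,b(\hat Q)\,g(z^r)^{-1}.$$

The functions $\psi_0(\cdot,z)$ span an infinite-dimensional space, so $\psi\ne0$. Finally, $L\psi=\phi(z^r)\psi$ and

$$\Lambda\psi=(ux^\ell)^{-1}b(\hat P)\,b(\theta)\psi_0=\theta(x)\psi .\qquad∎$$

This proves (c)⇒(a), and with it the theorem.

## 7. A remark on the definition

In [H] a Darboux transformation is written as an exchange of factors, $h(L_0)=QP\mapsto PQ$, and such exchanges may be composed. The theorem also holds with families 4 and 5 read in this way.

First, the Proposition covers every finite chain of exchanges. Suppose $(L,P,Q)$ satisfies its hypotheses and $h(L)=YX$, with $h$ nonconstant and $X$ of the form (3). Then $(XY,\,XP,\,QY)$ satisfies them too, with $\phi$ and $g$ replaced by $h\circ\phi$ and $g\cdot(h\circ\phi)$.

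Conversely, every transform (2) is a chain of exchanges through operators of order $p$. Write $h(t)=\prod_{i=1}^k(t-\lambda_i)$ and put

$$I_i=\mathcal D+\mathcal DP^{-1}(L-\lambda_1)\cdots(L-\lambda_i).$$

Then $I_{i-1}(L-\lambda_i)\subset I_i\subset I_{i-1}$. By Lemma 2, $I_i=\mathcal DP_i^{-1}$, with $P_0=P$ and $P_k=1$. The two inclusions show that

$$Y_i=P_{i-1}^{-1}(L-\lambda_i)P_i,\qquad X_i=P_i^{-1}P_{i-1}$$

lie in $\mathcal D$. The operators $L_i=P_i^{-1}LP_i$ run from $L_0$ to $L_k=L$ and satisfy

$$L_{i-1}-\lambda_i=Y_iX_i,\qquad L_i-\lambda_i=X_iY_i .$$

Each $X_i$ is monic. In the monomial case all $\lambda_i$ vanish and each $I_i$ is $\tau$-stable, so each $X_i$ has the form (3) with $r=p$.
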